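\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notations}[section]
\newtheorem{example}{Example}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ida}{\mathfrak{a}}

\begin{document}

\title{Chromatic polynomials of hypergraphs up to hypertrees, and their roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
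We determine which polynomials are chromatic polynomials of hypergraphs, up to a factor coming from a hypertree. A monic integer polynomial $f$ has this property if, and only if, the sequence $f(2),f(3),\ldots$ consists of finitely many zeros followed by positive terms.

We then turn to uniform hypergraphs. For any $r\geq 3$, we prove that every monic integer polynomial divides the chromatic polynomial of an $r$-uniform hypergraph, and we find the least number of colors for which this is possible. Hence, the chromatic roots of $r$-uniform hypergraphs are exactly the algebraic integers. This extends results of Zhang and Dong, who proved that chromatic roots of hypergraphs include all the integers and a dense set of real numbers.
\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 05C31 05C65 05E45 11R04

\tableofcontents

\section*{Introduction}

Two inverse problems are attached to the chromatic polynomial of graphs. The first one, raised by Read \cite{Read}, is to recognize chromatic polynomials among monic integer polynomials. The second one, studied by Cameron and Morgan \cite{CameronMorgan}, is to recognize their roots among algebraic integers. In both cases there are deep obstructions. The absolute values of the coefficients form a log-concave sequence \cite{Huh}. There is no root in $(-\infty,0)$, in $(0,1)$ or in $(1,32/27]$ \cite{Jackson}, although the roots are dense in $[32/27,+\infty)$ \cite{Thomassen} and in the complex plane \cite{Sokal}.

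A hypergraph $H$ also has a chromatic polynomial $P_H$, which counts the colorings with no monochromatic edge \cite{Helgason}, and the same two problems arise. Its coefficients are studied in \cite{Borowiecki,Dohmen,Tomescu}. The closest earlier work we know is due to Zhang and Dong \cite{ZhangDong}. By adding a common vertex to all the edges of a graph, they relate $P_H$ to the independence polynomial, and they obtain that every integer is a chromatic root of a hypergraph, and that real chromatic roots of hypergraphs are dense in $\R$. Such a density statement does not tell whether a given algebraic integer is a root, nor which roots can occur together.

We solve here the second problem for hypergraphs, and the first one up to the chromatic polynomial of a hypertree. For a hypertree with $b$ edges of size $2$ and $c$ edges of size $3$, this polynomial is
\[T(T-1)^b(T^2-1)^c.\]
Let $f\in\Z[T]$ be monic. Our results are the following:
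\begin{itemize}
\item There exist a hypergraph $H$ and a hypertree $H_0$, the latter with edges of size $2$ or $3$, such that $P_H=P_{H_0}f$ if, and only if, there is an integer $\chi\geq 2$ such that, for integers $k$,
\begin{align*}
f(k)&=0\mbox{ if }2\leq k<\chi,&f(k)&>0\mbox{ if }k\geq\chi.
\end{align*}
This is Theorem \ref{theo-main}. The condition only says that a number of colorings is nonnegative, and that a coloring remains available when a color is added.
\item Let $r\geq 3$ and $\chi\geq 2$. Then $f$ divides the chromatic polynomial of a $\chi$-colorable $r$-uniform hypergraph if, and only if, it has no integer root $\geq\chi$ (Theorem \ref{theo-uniform}). In particular, every algebraic integer is a chromatic root of an $r$-uniform hypergraph (Corollary \ref{cor-roots}).
\end{itemize}
The hypertree cannot be omitted from the first statement, and its size cannot be bounded in terms of the degree of $f$ (Proposition \ref{prop-needed}). We do not describe the smallest possible hypertree, so we do not obtain an exact list of chromatic polynomials. Our constructions use edges of size at least $3$, and we make no claim on the two problems for graphs.

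Both proofs start from an extension of the cone of \cite{ZhangDong}. In the variable $z=1/(T-1)$, it produces linear combinations of fixed polynomials, whose coefficients count faces of simplicial complexes (Lemma \ref{lemma-cone}). As these coefficients are nonnegative for $T>1$, we need fixed polynomials of both signs. They are supplied by hypergraphs which imitate complete graphs (Lemma \ref{lemma-soft}); imitating an edge by many weak edges in parallel is a standard device, see for example \cite{Sokal}. It then remains to reach the prescribed polynomial exactly.

For the first theorem, we solve a linear equation in positive polynomials (Lemma \ref{lemma-positive}). This is a local-to-global argument in the spirit of Einsiedler, Mouat and Tuncel \cite{EMT}, with an additional step which makes the solution integral and fixes its constant terms. We then show that a positive integer polynomial with constant term $1$ counts the faces of a simplicial complex, once it is multiplied by a large power of $1+2z$ (Proposition \ref{prop-face}). This relies on P\'olya's theorem \cite{Polya} and on the complexes of Kruskal and Katona \cite{Kruskal,Katona}, and the power of $1+2z$ gives the hypertree. For the second theorem, we work modulo $f$, and we use a greedy decomposition of the kind familiar from Waring's problem.

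The text has the following plan. Classical facts are collected in the first section. The second one introduces cones and soft cliques. The characterization up to a hypertree is proved in the third section, and uniform hypergraphs are treated in the fourth one. An elementary estimate on shadows is postponed to the appendix.

\begin{notation}\begin{enumerate}
\item We write $\calP(V)$ for the set of subsets of $V$, and $(x)_n=x(x-1)\cdots(x-n+1)$.
\item Throughout the text, $t=T-1$ and $z=1/t$. If $P\in\Z[T]$ is monic of degree $n$, we put
\[P^*=z^nP\in 1+z\Z[z].\]
Then $(PQ)^*=P^*Q^*$ and $(T+1)^*=1+2z$. For $x>0$, the numbers $P^*(x)$ and $P(1+1/x)$ have the same sign. If the lowest term of $P$, as a polynomial in $t$, is $at^\mu$, then the leading term of $P^*$ is $az^{n-\mu}$.
\item For $F,G\in\R[z]$, we write $F\preceq G$ if $G-F$ has nonnegative coefficients.
\end{enumerate}\end{notation}

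\section{Reminders}

\subsection{Chromatic polynomials of hypergraphs}

\begin{defi}
A hypergraph $H$ consists of a finite set $V(H)$ and of a set $E(H)$ of subsets of $V(H)$ of size at least $2$, called edges. It is $r$-uniform if all its edges have size $r$. A proper $k$-coloring is a map $V(H)\longrightarrow\{1,\ldots,k\}$ which is constant on no edge. The number of these maps is $P_H(k)$, where
\[P_H=\sum_\pi (T)_{|\pi|},\]
the sum being over the partitions $\pi$ of $V(H)$ such that no block contains an edge.
\end{defi}

The polynomial $P_H$ is monic of degree $|V(H)|$, has integer coefficients, and is multiplicative for disjoint unions. Attaching a pendant edge of size $r$, made of one old vertex and of $r-1$ new ones, multiplies it by $T^{r-1}-1$. We call hypertree a hypergraph obtained from a single vertex by successively attaching pendant edges.

\subsection{Simplicial complexes and positive polynomials}

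A complex on a set $V$ is a finite family $\Gamma$ of finite subsets of $V$, called faces, which contains $\emptyset$ and is closed under taking subsets. Singletons are not required to be faces. The face polynomial of $\Gamma$ is $\sum_{A\in\Gamma}z^{|A|}$.

For $j\geq 1$, let $I_j(m)$ be the family of the first $m$ subsets of $\N$ of size $j$ in the colexicographic order. We shall use the following facts, see \cite{Kruskal,Katona} or \cite[\S 5]{Bollobas}.

\begin{prop}\label{prop-colex}
Let $j\geq 2$. Any integer $m\geq 1$ has a unique expansion
\begin{align*}
m&=\sum_{i=k}^j\binom{a_i}{i},&&\mbox{with }a_j>\cdots>a_k\geq k\geq 1.
\end{align*}
We put $\partial_j(m)=\sum_{i=k}^j\binom{a_i}{i-1}$ and $\partial_j(0)=0$. The sets of size $j-1$ contained in a member of $I_j(m)$ form the family $I_{j-1}(\partial_j(m))$. In particular, $\partial_j$ is nondecreasing.
\end{prop}

\begin{defi}
A polynomial $F=1+\sum_{j\geq 1}f_jz^j$, with coefficients in $\N$, is admissible if $\partial_j(f_j)\leq f_{j-1}$ for any $j\geq 2$. We then put
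\[\Gamma(F)=\{\emptyset\}\cup\bigcup_{j\geq 1}I_j(f_j).\]
\end{defi}

By Proposition \ref{prop-colex}, $\Gamma(F)$ is a complex, with face polynomial $F$. If $F$ and $G$ are admissible and $F\preceq G$, then $\Gamma(F)\subseteq\Gamma(G)$.

We shall also need P\'olya's theorem for binary forms \cite{Polya}, \cite[Theorem 56]{HLP}.

\begin{theo}\label{theo-polya}
Let $g\in\R[z]$ be positive on $[0,+\infty)$ and let $\theta>0$. For any large enough integer $c$, the coefficients of $(1+\theta z)^cg$ of degrees $0,\ldots,c+\deg(g)$ are all positive.
\end{theo}

\section{Cones over marked hypergraphs}

\subsection{The cone formula}

\begin{defi}
A marked hypergraph is a hypergraph $G$ together with a set $V\subseteq V(G)$ of marked vertices. For $B\subseteq V$, we put
\[P_{G,B}=\sum_I P_{G-I}(T-1).\]
The sum is over the sets $I\subseteq V(G)$ which contain no edge and satisfy $I\cap V=B$, and $G-I$ is obtained by deleting the vertices of $I$ and the edges which meet $I$.
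\end{defi}

Thus $P_{G,B}(k)$ counts the proper $k$-colorings in which the marked vertices of color $k$ are exactly the elements of $B$. The polynomial $P_{G,\emptyset}$ is monic of degree $|V(G)|$, the other $P_{G,B}$ have smaller degrees, and the sum of all of them is $P_G$.

\begin{lemma}\label{lemma-cone}
Let $(G,V)$ be a marked hypergraph, $U$ a finite set of new vertices, and $\calN$ a family of nonempty subsets of $V\sqcup U$. Let $\Delta$ be the complex of the subsets of $V\sqcup U$ which contain no member of $\calN$. With one more vertex $s$, we define a hypergraph $H$ by
\begin{align*}
V(H)&=V(G)\sqcup U\sqcup\{s\},&E(H)&=E(G)\cup\{A\sqcup\{s\}\mid A\in\calN\}.
\end{align*}
Then
\[P_H=T\,t^{|U|}\sum_{B\subseteq V}P_{G,B}\sum_{\substack{A\subseteq U,\\ A\sqcup B\in\Delta}}z^{|A|}.\]
\end{lemma}

\begin{proof}
Let $k\geq 2$. By symmetry between the colors, $P_H(k)$ is $k$ times the number of proper colorings in which $s$ has color $k$. Let $B\subseteq V$ and $A\subseteq U$ be the sets of vertices of color $k$. No edge containing $s$ is monochromatic if, and only if, $A\sqcup B\in\Delta$. For such a pair, there are $P_{G,B}(k)$ ways to color $G$ and $(k-1)^{|U|-|A|}$ ways to color $U$.
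\end{proof}

\begin{example}
If $G$ has no vertex and $\calN$ is the edge set of a graph on $U$, then $P_H=T\,t^{|U|}I(z)$, where $I$ is the independence polynomial of this graph. This is the case used in \cite{ZhangDong}. It gives no root in $(1,+\infty)$.
\end{example}

\subsection{Soft cliques}

\begin{defi}
Let $r\geq 3$, $N\geq 2$ and $\ell\geq 1$. The soft clique $S(r,N,\ell)$ has a set $C$ of $N$ marked vertices, called its core. For any pair of vertices of $C$, it has $\ell$ edges, each made of this pair and of $r-2$ unmarked vertices which belong to no other edge.
\end{defi}

\begin{lemma}\label{lemma-soft}
Let $r\geq 3$ and let $\Omega$ be a compact subset of $(1,+\infty)$ containing no integer. There exists a soft clique $S=S(r,N,\ell)$ such that $P_SP_{S,\emptyset}<0$ on $\Omega$.
\end{lemma}

\begin{proof}
We fix $N\geq 2$ larger than all the elements of $\Omega$. Once the core is colored with $k$ colors, the unmarked vertices of an edge can be colored in $k^{r-2}-1$ ways if its two marked vertices have the same color, and in $k^{r-2}$ ways otherwise. Let us put $e=\ell\binom{N}{2}$ and $\eta=(1-T^{2-r})^\ell$. For a partition $\pi$ of $C$, let $w(\pi)$ be the number of pairs contained in a block. Then
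\begin{align*}
P_S&=T^{(r-2)e}\sum_\pi (T)_{|\pi|}\,\eta^{w(\pi)},&
P_{S,\emptyset}&=T^{(r-2)e}\sum_\pi (T-1)_{|\pi|}\,\eta^{w(\pi)}.
\end{align*}
When $\ell$ tends to infinity, $\eta$ tends to $0$ uniformly on $\Omega$. Only the partition into singletons has $w(\pi)=0$, so the product of the two sums tends uniformly to
\[(T)_N(T-1)_N=T(T-N)\left((T-1)_{N-1}\right)^2,\]
which is negative on $\Omega$.
\end{proof}

\section{Chromatic polynomials up to a hypertree}

\subsection{Face polynomials up to a power of $1+2z$}

\begin{prop}\label{prop-face}
Let $g\in 1+z\Z[z]$ be positive on $[0,+\infty)$. Then $(1+2z)^cg$ is admissible for any large enough $c$.
\end{prop}

\begin{proof}
By Theorem \ref{theo-polya}, after multiplication by a fixed power of $1+2z$, we can assume that $g=\sum_{i=0}^eg_iz^i$, with all $g_i\geq 1$. We choose $K\in\N$ such that $(1+2z)g'\preceq Kg$. Let $F=(1+2z)^cg=\sum_j f_jz^j$. Then $(1+2z)F'\preceq(2c+K)F$, which gives
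\begin{align}\label{eq-ratio}
jf_j\leq(2c-2j+2+K)f_{j-1}.
\end{align}
We have to prove that $\partial_j(f_j)\leq f_{j-1}$ for $2\leq j\leq c+e$. In this range $f_j>0$, so $2c-2j+2+K>0$. By (\ref{eq-ratio}) and Lemma \ref{lemma-shadow} of the appendix, it is enough to find an integer $n\geq j$ such that, with $d=n-j+1$,
\begin{align}\label{eq-goal}
\binom{n}{j}&\leq f_j,&d-1-\frac{j-1}{d+1}&\geq 2c-2j+2+K.
\end{align}
We do this in the first two cases below, and we argue directly in the last one.

\medskip

\textit{First case}: $4K+28\leq j\leq c$. We take $n=\lfloor 2c-3j/4\rfloor\geq j$. Then $d>2c-7j/4\geq j/4$, so
\[d-1-\frac{j-1}{d+1}>2c-2j+\frac{j}{4}-5\geq 2c-2j+2+K.\]
We put $u=2c-2j$, $a_i=i+j/4$ and $b_i=2i$. As $f_j\geq 2^j\binom{c}{j}$,
\begin{align*}
j!\binom{n}{j}&\leq\prod_{i=1}^j(u+a_i),&j!f_j&\geq\prod_{i=1}^j(u+b_i).
\end{align*}
The sequences $a_i/(u+a_i)$ and $b_i/a_i$ are nondecreasing. By concavity of the logarithm, and then by Chebyshev's sum inequality,
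\[\sum_{i=1}^j\ln\frac{u+b_i}{u+a_i}\geq\sum_{i=1}^j\frac{a_i}{u+a_i}\ln\frac{b_i}{a_i}
\geq\frac{1}{j}\left(\sum_{i=1}^j\frac{a_i}{u+a_i}\right)\left(\sum_{i=1}^j\ln\frac{b_i}{a_i}\right).\]
The last factor is positive, because
\[\sum_{i=1}^j\ln\left(1+\frac{j}{4i}\right)\leq j\int_0^1\ln\left(1+\frac{1}{4x}\right)dx=j\ln\frac{5^{5/4}}{4}<j\ln 2.\]
So (\ref{eq-goal}) holds.

\medskip

\textit{Second case}: $c<j\leq c+e$. Here $f_j\geq 2^cg_{j-c}\geq 2^c$. We take $n=j+\lfloor c^{2/3}\rfloor$. For large $c$, $\binom{n}{j}\leq n^{n-j}\leq 2^c$. Moreover, $d-1-(j-1)/(d+1)$ tends to infinity with $c$, whereas $2c-2j+2+K\leq K$. So (\ref{eq-goal}) holds for large $c$.

\medskip

\textit{Last case}: $2\leq j<4K+28$. As there are finitely many such $j$, we can fix $j$ and let $c$ tend to infinity. Let $N=f_1=2c+g_1$. For any fixed $i\geq 1$, the two leading terms of $f_i$ come from $2^i\binom{c}{i}+2^{i-1}g_1\binom{c}{i-1}$, so
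\[i!f_i=N^i-i(i-1)N^{i-1}+O(N^{i-2}).\]
Hence, for any fixed integer $s$,
\begin{align}\label{eq-asymptotic}
f_i=\binom{N-s}{i}+\left(s-\frac{i-1}{2}+o(1)\right)\frac{N^{i-1}}{(i-1)!}.
\end{align}
With $i=2$ and $s=0$, we obtain $f_2\leq\binom{N}{2}$ for large $c$, so $\partial_2(f_2)\leq f_1$.

If $j\geq 3$, we take $s=\lfloor j/2\rfloor$ and $\theta=s-(j-1)/2\in\{0,1/2\}$. We choose $\alpha\in(0,1)$ such that $\theta<\alpha^{j-1}$ and $\alpha^{j-2}<\theta+1/2$: a small $\alpha$ works if $\theta=0$, and an $\alpha$ close to $1$ works if $\theta=1/2$. Let $n'=\lfloor\alpha N\rfloor$. For large $c$, we have $j-1\leq n'<N-s$, and (\ref{eq-asymptotic}), for $i=j$ and $i=j-1$, gives
\begin{align*}
f_j&\leq\binom{N-s}{j}+\binom{n'}{j-1},&f_{j-1}&\geq\binom{N-s}{j-1}+\binom{n'}{j-2}.
\end{align*}
The second bound is the image of the first one by $\partial_j$. As $\partial_j$ is nondecreasing, $\partial_j(f_j)\leq f_{j-1}$.
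\end{proof}

\begin{remark}
This is false with $1+z$ instead of $1+2z$. A complex with face polynomial $(1+z)^c(1+z^2)$ would have $c$ vertices and a face of size $c+2$.
\end{remark}

\subsection{Positive solutions of a linear equation}

\begin{lemma}\label{lemma-positive}
Let $y_0,\ldots,y_m$ and $\gamma$ be elements of $1+z\Z[z]$. We assume that:
\begin{enumerate}
\item The $y_i$ generate the unit ideal of $\Z[z]$.
\item For any $x>0$, one of the numbers $y_i(x)$ is positive.
\item For any $x>0$ such that $\gamma(x)\leq 0$, one of the numbers $y_i(x)$ is negative.
\item Among the $y_i$ of maximal degree, two have leading coefficients of opposite signs.
\end{enumerate}
Then there exist $c\in\N$ and $w_0,\ldots,w_m\in\Z[z]$, all positive on $(0,+\infty)$, such that $w_0(0)=1$, $w_i(0)=0$ for $i\geq 1$, and
\[\sum_{i=0}^mw_iy_i=(1+2z)^c\gamma.\]
\end{lemma}

\begin{proof}
We write $y=(y_0,\ldots,y_m)$ and $\langle a,b\rangle=\sum_i a_ib_i$. A vector is said to be positive if all its coordinates are.

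\medskip

\textit{First step}. We find an integral solution which is positive near $0$. For a suitable $k\in\Z$, the polynomial
\[\gamma-(1+kz)y_0-z(y_1+\cdots+y_m)\]
belongs to $z^2\Z[z]$. By 1., it is equal to $z^2\sum_i b_iy_i$, with $b_i\in\Z[z]$. We put $v_0=1+kz+z^2b_0$ and $v_i=z+z^2b_i$ for $i\geq 1$. Then $\langle v,y\rangle=\gamma$, $v(0)=(1,0,\ldots,0)$, and $v$ is positive on an interval $(0,\delta]$.

\medskip

\textit{Second step}. We find a positive solution with dyadic coefficients. Let $u=1/(1+2z)$, so that $z\in[0,+\infty]$ corresponds to $u\in[0,1]$. Let $D$ be the maximal degree of the $y_i$, and let $E$ be an integer larger than the degrees of $\gamma$ and of the $v_i$. As $zu=(1-u)/2$, the coordinates of
\begin{align*}
\hat{y}&=u^Dy,&\hat{v}&=u^Ev
\end{align*}
belong to $\Z[1/2][u]$. Moreover, $\langle\hat{v},\hat{y}\rangle=u^{D+E}\gamma$.

At any point of $[0,1]$, the vector $\hat{y}$ has a positive coordinate, and it also has a negative one if $\langle\hat{v},\hat{y}\rangle\leq 0$ at this point. Indeed, this is clear for $u=1$, it follows from 2.\ and 3.\ for $0<u<1$, and from 4.\ for $u=0$. So, at any point, the affine hyperplane $\hat{v}+\hat{y}^\perp$ contains a positive vector. The linear map
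\[L:a\longmapsto\langle\hat{y},\hat{y}\rangle a-\langle a,\hat{y}\rangle\hat{y}\]
has image $\hat{y}^\perp$. Hence, at any point, the set of $a\in\R^{m+1}$ such that $\hat{v}+L(a)$ is positive is nonempty. It is convex, and each of its elements remains suitable at all nearby points. A partition of unity gives a continuous map $a:[0,1]\longrightarrow\R^{m+1}$ such that
\[\hat{\omega}=\hat{v}+L(a)\]
is positive on $[0,1]$. By compactness and the Weierstrass approximation theorem, we can assume that the coordinates of $a$ belong to $\Z[1/2][u]$.

\medskip

\textit{Last step}. Let $N=2^l$. Repeated squaring shows that $(1+2z)^N-1\in 2^l\Z[z]$, so $1-u^N\in 2^l\Z[z,u]$. Consequently, for large $l$, the coordinates of
\[\hat{w}=\hat{v}+(1-u^N)L(a)=u^N\hat{v}+(1-u^N)\hat{\omega}\]
belong to $\Z[z,u]$. For $0<z\leq\delta$, $\hat{w}$ is a convex combination of two positive vectors. For $z\geq\delta$, it tends uniformly to $\hat{\omega}$ when $l$ tends to infinity. So, for large $l$, it is positive for any $z>0$. Its value at $z=0$ is $v(0)$, and $\langle\hat{w},y\rangle=u^E\gamma$. We take $w=(1+2z)^{c+E}\hat{w}$, with $c$ large enough to clear the denominators.
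\end{proof}

\subsection{The characterization}

\begin{theo}\label{theo-main}
Let $f\in\Z[T]$ be monic. The following assertions are equivalent:
\begin{enumerate}
\item There exist a hypergraph $H$ and a hypertree $H_0$, the latter with edges of size $2$ or $3$, such that $P_H=P_{H_0}f$.
\item There exist a hypergraph $H$ and $a,b,c\in\N$ such that $P_H=T^a(T-1)^b(T+1)^cf$.
\item There exists an integer $\chi\geq 2$ such that $f(k)=0$ for any integer $k$ with $2\leq k<\chi$, and $f(k)>0$ for any integer $k\geq\chi$.
\end{enumerate}
\end{theo}

\begin{proof}
$1.\Longrightarrow 2$. This comes from the form of $P_{H_0}$.

\medskip

$2.\Longrightarrow 3$. For $k\geq 2$, $f(k)$ and $P_H(k)$ have the same sign. We take for $\chi$ the least integer $k\geq 2$ such that $H$ has a proper $k$-coloring.

\medskip

$3.\Longrightarrow 1$. We put $h=\chi-1$ and we write
\[f=g\prod_{k=2}^{\chi-1}(T-k),\]
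so that $g\in\Z[T]$ is monic and $(t)_h\,g=tf$. As $g$ is positive at the integers $\geq\chi$, the compact set
\[\Omega=\{\tau\in[\chi,+\infty)\mid g(\tau)\leq 0\}\]
contains no integer. Let $S$ be a $3$-uniform soft clique given by Lemma \ref{lemma-soft} for $\Omega$, with core $C$ and $e$ edges.

\medskip

\textit{First step}. Let us define the polynomials to be combined. Let $W$ be a set of $h+1$ new vertices and let $V_0=W\sqcup C$. For $B\subseteq V_0$, and for a complex $\calD$ on $V_0$, we put
\begin{align*}
q_B&=(t-h)^{|W\setminus B|}P_{S,B\cap C},&Q_\calD&=\sum_{B\in\calD}q_B.
\end{align*}
All the $Q_\calD$ are monic, of the same degree $n=h+1+|V(S)|$. We list all the ordered pairs of complexes on $V_0$ as $(\calD_i,\calD'_i)$, $0\leq i\leq m$, with $\calD_0=\calD'_0=\calP(V_0)$, and we put
\begin{align*}
y_i&=Q_{\calD_i}^*Q_{\calD'_i}^*,&\gamma&=g^*.
\end{align*}
If $\calC$ is a complex on $C$, we denote by $\calC^+$ the complex on $V_0$ whose faces are the unions of a face of $\calC$ and of at most one vertex of $W$. With $R_\calC=\sum_{B\in\calC}P_{S,B}$, we obtain
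\begin{align}\label{eq-signs}
Q_\calC&=(t-h)^{h+1}R_\calC,&Q_{\calC^+}&=(t-h)^h(t+1)R_\calC.
\end{align}

\textit{Second step}. Let us verify the four hypotheses of Lemma \ref{lemma-positive}.
\begin{enumerate}
\item We have $q_{V_0}=P_{S,C}=t^e$. So the polynomials $Q^*_\calD$ attached to $\calP(V_0)$ and to $\calP(V_0)\setminus\{V_0\}$ differ by $z^{n-e}$. As their constant term is $1$, they generate the unit ideal of $\Z[z]$. The same then holds for the $y_i$.
\item Consequently, for any $x>0$, one of the numbers $Q^*_\calD(x)$ is nonzero. Its square is one of the $y_i(x)$.
\item Let $x>0$ such that $\gamma(x)\leq 0$, and let $\tau=1+1/x$. If $\tau\geq\chi$, then $\tau\in\Omega$, so $\tau\neq\chi$ and
\[Q_{\{\emptyset\}}Q_{\calP(C)}=(T-\chi)^{2h+2}P_{S,\emptyset}P_S\]
is negative at $\tau$. If $\tau<\chi$, we choose $\calC$ such that $R_\calC(\tau)\neq 0$: one of $\calP(C)$ and $\calP(C)\setminus\{C\}$ works, as $P_{S,C}=t^e$. By (\ref{eq-signs}), $Q_\calC Q_{\calC^+}$ is negative at $\tau$.
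\item Let $\mu$ be the least order of vanishing at $t=0$ of the polynomials $P_{S,B}$, for $B\subseteq C$. All the $Q_\calD$ are divisible by $t^\mu$, so all the $y_i$ have degree at most $2n-2\mu$. We choose $B$ of order $\mu$ and minimal for the inclusion, and we take $\calC=\calP(B)$. Then $R_\calC$ has order $\mu$. As $h\geq 1$, (\ref{eq-signs}) shows that $Q_\calC^2$ and $Q_\calC Q_{\calC^+}$ have order $2\mu$, with lowest coefficients of opposite signs. The two corresponding $y_i$ have degree $2n-2\mu$, with leading coefficients of opposite signs.
\end{enumerate}

\textit{Third step}. Let $c$ and $w_0,\ldots,w_m$ be given by Lemma \ref{lemma-positive}. For $B,B'\subseteq V_0$, we put
\[F_{B,B'}=\sum_{i\,:\,B\in\calD_i,\ B'\in\calD'_i}w_i.\]
The index $0$ occurs in each of these sums, so $F_{B,B'}$ has constant term $1$ and is positive on $[0,+\infty)$. Each $w_i$ is the product of a power of $z$ and of a polynomial positive on $[0,+\infty)$. We can multiply all the $w_i$ by a common power of $1+2z$, and increase $c$ accordingly. By Theorem \ref{theo-polya} and Proposition \ref{prop-face}, we can therefore assume that all the $w_i$ have nonnegative coefficients and that all the $F_{B,B'}$ are admissible.

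When $B$ or $B'$ increases, the sum defining $F_{B,B'}$ can only lose terms, so the complex $\Gamma(F_{B,B'})$ can only decrease. In particular, all these complexes are complexes on the set $U$ of vertices of $\Gamma(F_{\emptyset,\emptyset})$.

\medskip

\textit{Last step}. Let $S'$, $W'$ and $V'_0$ be disjoint copies of $S$, $W$ and $V_0$. In indices, we identify the subsets of $V'_0$ with those of $V_0$. Let $K$ be a set of $h$ new vertices. We consider the graph on $K\sqcup W\sqcup W'$ whose edges are all the pairs meeting $K$. Let $G$ be the disjoint union of this graph, of $S$ and of $S'$, with the set of marked vertices $V=K\sqcup V_0\sqcup V'_0$. For $B\subseteq V_0$ and $B'\subseteq V'_0$,
\[P_{G,B\sqcup B'}=(t)_h\,q_Bq_{B'}.\]
Indeed, $K$ receives $h$ distinct colors other than the last one, and each vertex of $W\sqcup W'$ outside $B\sqcup B'$ avoids these $h$ colors and the last one. By the third step,
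\[\Delta=\{B\sqcup B'\sqcup A\mid B\subseteq V_0,\ B'\subseteq V'_0,\ A\in\Gamma(F_{B,B'})\}\]
is a complex on $V\sqcup U$. We apply Lemma \ref{lemma-cone}, where $\calN$ is the family of the minimal subsets of $V\sqcup U$ which are not in $\Delta$. This gives a hypergraph $H$ such that
\begin{align*}
P_H&=T\,t^{|U|}(t)_h\sum_{B,B'}q_Bq_{B'}F_{B,B'}\\
&=T\,t^{|U|+2n}(t)_h\sum_{i=0}^mw_iy_i\\
&=T\,t^{|U|+2n}(t)_h(1+2z)^cg^*\\
&=T(T-1)^b(T+1)^cf,
\end{align*}
with $b=|U|+2n+1-c-\deg(g)\in\Z$. After attaching pendant edges of size $2$, we can assume that $b\geq c$. Then $P_H=P_{H_0}f$, for any hypertree $H_0$ with $b-c$ edges of size $2$ and $c$ edges of size $3$.
\end{proof}

\begin{example}
If $g\in\Z[T]$ is monic with no integer root $\geq 2$, then $f=g^2$ satisfies 3., with $\chi=2$. So there is a $2$-colorable hypergraph whose chromatic roots, apart from $-1$, $0$ and $1$, are exactly the roots of $g$.
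\end{example}

Neither $T-1$ nor $T+1$ can be dropped from the second assertion:

\begin{prop}\label{prop-needed}
Let $m\geq 1$, and let $H$ be a hypergraph with $P_H=T^a(T-1)^b(T+1)^cf$, where $a,b,c\in\N$.
\begin{enumerate}
\item If $f=T+m$, then $b\geq m$.
\item If $f=T^2+m$, then $c\geq m$.
\end{enumerate}
\end{prop}

\begin{proof}
Deleting an edge which contains another one does not change $P_H$, so we assume that there is no such edge. Let $n=|V(H)|$, let $e_i$ be the number of edges of size $i$, and let $\kappa$ be the number of triangles formed by edges of size $2$. By inclusion-exclusion on the monochromatic edges,
\[P_H=T^n-e_2T^{n-1}+\left(\binom{e_2}{2}-\kappa-e_3\right)T^{n-2}+\cdots\]
The first two power sums of the roots are therefore $p_1=e_2$ and $p_2=e_2+2\kappa+2e_3$. In the first case, $0\leq p_1=b-c-m$. In the second one, $0\leq p_2-p_1=2c-2m$.
\end{proof}

\begin{example}
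For $f=T^2+1$, the bound $c=1$ is reached by a single edge of size $5$, whose chromatic polynomial is $T^5-T=T(T^2-1)f$.
\end{example}

\section{Uniform hypergraphs}

The hypergraphs of Theorem \ref{theo-main} can have edges of many sizes. We now fix $r\geq 3$, and we put $p=r-1$.

\subsection{Hypergraphs built from blocks}

Let $S$ be an $r$-uniform soft clique, with core $C$. We put $X=P_S^*$ and $Y=P_{S,\emptyset}^*$.

\begin{defi}\label{defi-block}
Let $k\geq p$ and $m\geq 0$. A block of shape $(m,k)$ is a set of $mk$ vertices, divided into $k$ classes of size $m$, together with a type, which is $X$ or $Y$. A subset of the block is transversal if it has at most one vertex in each class. According to its type, the contribution of the block is
\begin{align*}
\xi^X_{m,k}&=X\sum_{j=p}^k\binom{k}{j}m^jz^j,\\
\xi^Y_{m,k}&=Y\sum_{j=p}^k\binom{k}{j}m^jz^j+(Y-X)\binom{mk}{p-1}z^{p-1}.
\end{align*}
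\end{defi}

For $Z\in\{X,Y\}$ and fixed $k$, the contribution $\xi^Z_{m,k}$ is a polynomial in $m$, with leading term $m^kz^kZ$.

\begin{lemma}\label{lemma-blocks}
Let us consider a finite family of disjoint blocks, with at most $n$ vertices altogether, and let $\xi$ be the sum of their contributions. There exists a $2$-colorable $r$-uniform hypergraph $H$ such that
\[P_H=T\,t^{n+|V(S)|}\left(\xi+X\sum_{j=0}^{p-1}\binom{n}{j}z^j\right).\]
\end{lemma}

\begin{proof}
Let $U$ be a set of $n$ vertices containing the blocks. We apply Lemma \ref{lemma-cone} to $(S,C)$, the family $\calN$ consisting of:
\begin{itemize}
\item The subsets of $U$ of size $p$ which are not a transversal subset of a block.
\item The unions of a vertex of $C$ and of $p-1$ vertices of a single block of type $Y$.
\end{itemize}
The resulting hypergraph $H$ is $r$-uniform. Giving one color to $C\sqcup\{s\}$, and a second color to all the other vertices, is a proper coloring.

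Let $A\subseteq U$. If $|A|\geq p$, any two vertices of $A$ lie in a subset of $A$ of size $p$, as $p\geq 2$. So $A\in\Delta$ if, and only if, $|A|<p$ or $A$ is a transversal subset of a block. Let us consider such a set $A$. If it contains $p-1$ vertices of a block of type $Y$, then $A\sqcup B\in\Delta$ only for $B=\emptyset$, and $A$ contributes $z^{|A|}P_{S,\emptyset}$ to the double sum of Lemma \ref{lemma-cone}. Otherwise, $A\sqcup B\in\Delta$ for any $B\subseteq C$, and $A$ contributes $z^{|A|}P_S$. Summing over $A$ gives the formula.
\end{proof}

\subsection{Sums of contributions modulo a polynomial}

\begin{notation}
In this paragraph, $\varphi\in 1+z\Z[z]$ is a nonconstant polynomial such that $XY<0$ at each positive real root of $\varphi$. We denote by $\ida$ the ideal of $\R[z]/(\varphi)$ generated by $X$ and $Y$, and we fix a norm on this finite-dimensional space. The classes of the contributions belong to $\ida$. They generate an additive monoid $\Sigma$, contained in $\Q[z]/(\varphi)$.
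\end{notation}

\begin{lemma}\label{lemma-span}
There exists $k_0\geq p$ such that any element of $\ida$ is a linear combination, with nonnegative coefficients, of the elements $z^kX$ and $z^kY$, for $p\leq k\leq k_0$.
\end{lemma}

\begin{proof}
Let $\psi\in\ida$ be the class of $aX+bY$, with $a,b\in\R[z]$. Adding to $(a,b)$ a large positive multiple of $(Y^2,-XY)$ does not change $\psi$, and makes $a$ and $b$ positive at the positive roots of $\varphi$. Let $j$ be larger than their degrees. As $\varphi(0)\neq 0$, adding to $a$ and to $b$ a large positive multiple of $(1+z)^j\varphi^2$ then makes them positive on $[0,+\infty)$, again without changing $\psi$.

We choose $\theta>0$ such that $\varphi(-1/\theta)\neq 0$. By Theorem \ref{theo-polya}, for any large enough $c$, the element $z^p(1+\theta z)^c\psi$ is a nonnegative combination of the $z^kX$ and $z^kY$, with $k\geq p$. We apply this, with a common $c$, to the elements of a basis of $\ida$ and to their opposites, and we denote by $k_0$ the largest exponent $k$ which is used (or $k_0=p$ if $\ida=(0)$). As $z^p(1+\theta z)^c$ is invertible in $\R[z]/(\varphi)$, it sends a basis of $\ida$ to another one. The result follows.
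\end{proof}

\begin{lemma}\label{lemma-group}
The monoid $\Sigma$ is a group, and it contains the image of $X\Z[z]$.
\end{lemma}

\begin{proof}
A finite family generates $\ida$ as a convex cone if, and only if, its convex hull is a neighborhood of $0$ in $\ida$, and this is an open condition. As $m^{-k}\xi^Z_{m,k}$ tends to $z^kZ$, Lemma \ref{lemma-span} shows that, for a large enough fixed $m$, the elements $\xi^Z_{m,k}$, with $Z\in\{X,Y\}$ and $p\leq k\leq k_0$, generate $\ida$ as a convex cone. Let $\xi\in\Sigma$. Then $-\xi$ is a nonnegative combination of these elements. All the vectors involved are rational, so the coefficients can be chosen rational. Hence $-J\xi\in\Sigma$ for a certain integer $J\geq 1$, and $-\xi=-J\xi+(J-1)\xi\in\Sigma$.

The polynomial $\xi^X_{1,k}-z^kX$ is an integer combination of $z^pX,\ldots,z^{k-1}X$. By induction on $k$, $z^kX\in\Sigma$ for any $k\geq p$. Finally, $z$ is invertible in $\Z[z]/(\varphi)$, because $\varphi(0)=1$. So $z^pX\Z[z]$ and $X\Z[z]$ have the same image.
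\end{proof}

The sum to be reached depends on the number $n$ of available vertices, so we also have to control the size of the blocks.

\begin{prop}\label{prop-waring}
For any large enough $n$, there exists a finite family of disjoint blocks, with at most $n$ vertices altogether, whose contributions sum to
\[\psi_n=-X\sum_{j=0}^{p-1}\binom{n}{j}z^j\]
modulo $\varphi$.
\end{prop}

\begin{proof}
In this proof, the implied constants depend only on $r$, $S$, $\varphi$, $k_0$ and the norm. Let $\Lambda$ be the subgroup of $\ida$ generated by the $z^jX$, for $0\leq j<p$, and by the $\xi^Z_{m,k}$, for $Z\in\{X,Y\}$, $m\geq 0$ and $p\leq k\leq k_0$. These are classes of integer polynomials of bounded degree. So $\Lambda$ is a finitely generated subgroup of $\Q[z]/(\varphi)$, and it is therefore discrete. It contains $\psi_n$, and $\Lambda\subseteq\Sigma$ by Lemma \ref{lemma-group}.

Let $\psi\in\Lambda$, with $\|\psi\|\geq 1$. Applying Lemma \ref{lemma-span} to the elements of a basis of $\ida$ and to their opposites, we can write
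\begin{align*}
\psi&=\sum_{Z\in\{X,Y\}}\sum_{k=p}^{k_0}\lambda_{Z,k}z^kZ,&&\mbox{with }0\leq\lambda_{Z,k}=O(\|\psi\|).
\end{align*}
For each pair $(Z,k)$, we take a block of type $Z$ and of shape $\left(\lfloor\lambda_{Z,k}^{1/k}\rfloor,k\right)$. These blocks have $O(\|\psi\|^{1/p})$ vertices. As $\xi^Z_{m,k}$ is a polynomial in $m$ with leading term $m^kz^kZ$, subtracting their contributions from $\psi$ leaves a remainder $\psi'\in\Lambda$, with
\[\|\psi'\|=O\left(\|\psi\|^{1-1/k_0}\right).\]
So there exists $\rho\geq 1$ such that $\|\psi'\|\leq\|\psi\|/2$ whenever $\|\psi\|>\rho$.

We start from $\psi_n$ and we repeat this operation until the remainder has norm at most $\rho$. Summing a geometric series, the number of vertices used is $O(\|\psi_n\|^{1/p})$. The last remainder belongs to a fixed finite subset of $\Lambda\subseteq\Sigma$, so it is a sum of contributions of blocks with $O(1)$ vertices altogether. As $\|\psi_n\|=O(n^{p-1})$, the total number of vertices is $O(n^{1-1/p})$, which is at most $n$ for large $n$.
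\end{proof}

\subsection{Divisors and roots}

\begin{theo}\label{theo-uniform}
Let $r\geq 3$ and $\chi\geq 2$ be integers, and let $f\in\Z[T]$ be monic. There exists a $\chi$-colorable $r$-uniform hypergraph $H$ such that $f$ divides $P_H$ if, and only if, $f$ has no integer root $\geq\chi$.
\end{theo}

\begin{proof}
$\Longrightarrow$. For such a hypergraph, $P_H(k)>0$ for any integer $k\geq\chi$.

\medskip

$\Longleftarrow$. Let us write $f=f_1f_2$, with $f_1,f_2\in\Z[T]$ monic, where all the roots of $f_1$ are in $\{1,\ldots,\chi-1\}$ and $f_2$ has no positive integer root. The complete $r$-uniform hypergraph on $(r-1)(\chi-1)+1$ vertices has chromatic number $\chi$, so its chromatic polynomial vanishes at $1,\ldots,\chi-1$. Hence $f_1$ divides the chromatic polynomial of a disjoint union of copies of it. By multiplicativity, it remains to treat $f_2$, which we can assume to be nonconstant.

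Let $\Omega$ be the set of real roots of $f_2$ in $(1,+\infty)$. It is finite and contains no integer. Let $S$ be an $r$-uniform soft clique given by Lemma \ref{lemma-soft} for $\Omega$, and let $\varphi=f_2^*$. As $f_2(1)\neq 0$, $\varphi$ is nonconstant. By the choice of $S$, $XY<0$ at each positive root of $\varphi$. Proposition \ref{prop-waring} and Lemma \ref{lemma-blocks} give a $2$-colorable $r$-uniform hypergraph $H$ such that $\varphi$ divides $P_H$ in the ring $\Q[t,t^{-1}]$. So $f_2$ divides $t^jP_H$ in $\Q[T]$, for a certain $j$. As $f_2$ is monic and prime to $t=T-1$, it divides $P_H$ in $\Z[T]$.
\end{proof}

As a consequence:

\begin{cor}\label{cor-roots}
Let $r\geq 3$. A complex number is a root of the chromatic polynomial of an $r$-uniform hypergraph if, and only if, it is an algebraic integer. Its multiplicity can be made arbitrarily large, and the hypergraph can be chosen $2$-colorable unless the number is an integer $\geq 2$.
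\end{cor}

\begin{proof}
Chromatic polynomials are monic with integer coefficients, so their roots are algebraic integers. Conversely, we apply Theorem \ref{theo-uniform} to a power of the minimal polynomial.
\end{proof}

\section{Appendix: an upper bound on shadows}

We prove here the estimate used in Proposition \ref{prop-face}.

\begin{lemma}\label{lemma-shadow}
Let $n\geq j\geq 2$ and $m\geq\binom{n}{j}$ be integers, and let $d=n-j+1$. Then
\[\left(d-1-\frac{j-1}{d+1}\right)\partial_j(m)\leq jm.\]
\end{lemma}

\begin{proof}
Let $m=\sum_{i=k}^j\binom{a_i}{i}$ be the expansion of Proposition \ref{prop-colex}. Then $a_j$ is the largest integer such that $\binom{a_j}{j}\leq m$, so $n\leq a_j$. As the left side of the inequality increases with $n$, we can assume that $n=a_j$. We put $d_i=a_i-i+1$, so that $1\leq d_i\leq d_j=d$. From $i\binom{a_i}{i}=d_i\binom{a_i}{i-1}$, we deduce that
\[jm\geq\sum_{i=k}^jd_i\binom{a_i}{i-1}=d\,\partial_j(m)-\sum_{i=k}^{j-1}(d-d_i)\binom{d_i+i-1}{i-1}.\]
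As $\binom{l+i-1}{i-1}$ is nondecreasing in $l$,
\[(d-d_i)\binom{d_i+i-1}{i-1}\leq\sum_{l=0}^d\binom{l+i-1}{i-1}=\binom{d+i}{i}.\]
Finally,
\[\sum_{i=0}^{j-1}\binom{d+i}{i}=\binom{d+j}{j-1}=\frac{d+j}{d+1}\binom{n}{j-1}\leq\left(1+\frac{j-1}{d+1}\right)\partial_j(m).\]
Combining these three inequalities gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bollobas} B.~Bollob\'as, \emph{Combinatorics: set systems, hypergraphs, families of vectors and combinatorial probability}, Cambridge University Press, 1986.

\bibitem{Borowiecki} M.~Borowiecki and E.~{\L}azuka, \emph{Chromatic polynomials of hypergraphs}, Discuss. Math. Graph Theory \textbf{20} (2000), 293--301.

\bibitem{CameronMorgan} P.~J. Cameron and K.~Morgan, \emph{Algebraic properties of chromatic roots}, Electron. J. Combin. \textbf{24} (2017), no.~1, Paper 1.21.

\bibitem{Dohmen} K.~Dohmen, \emph{A broken-circuits-theorem for hypergraphs}, Arch. Math. \textbf{64} (1995), 159--162.

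\bibitem{EMT} M.~Einsiedler, R.~Mouat, and S.~Tuncel, \emph{When does a submodule of $(\R[x_1,\ldots,x_k])^n$ contain a positive element?}, Monatsh. Math. \textbf{140} (2003), 267--283.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, second ed., Cambridge University Press, 1952.

\bibitem{Helgason} T.~Helgason, \emph{Aspects of the theory of hypermatroids}, Hypergraph Seminar, Lecture Notes in Math., vol. 411, Springer, 1974, pp.~191--213.

\bibitem{Huh} J.~Huh, \emph{Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. \textbf{25} (2012), 907--927.

\bibitem{Jackson} B.~Jackson, \emph{A zero-free interval for chromatic polynomials of graphs}, Combin. Probab. Comput. \textbf{2} (1993), 325--336.

\bibitem{Katona} G.~O.~H. Katona, \emph{A theorem of finite sets}, Theory of graphs (Tihany, 1966), Academic Press, 1968, pp.~187--207.

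\bibitem{Kruskal} J.~B. Kruskal, \emph{The number of simplices in a complex}, Mathematical optimization techniques, University of California Press, 1963, pp.~251--278.

\bibitem{Polya} G.~P\'olya, \emph{\"Uber positive Darstellung von Polynomen}, Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928), 141--145.

\bibitem{Read} R.~C. Read, \emph{An introduction to chromatic polynomials}, J. Combin. Theory \textbf{4} (1968), 52--71.

\bibitem{Sokal} A.~D. Sokal, \emph{Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. \textbf{13} (2004), 221--261.

\bibitem{Thomassen} C.~Thomassen, \emph{The zero-free intervals for chromatic polynomials of graphs}, Combin. Probab. Comput. \textbf{6} (1997), 497--506.

\bibitem{Tomescu} I.~Tomescu, \emph{Chromatic coefficients of linear uniform hypergraphs}, J. Combin. Theory Ser. B \textbf{72} (1998), 229--235.

\bibitem{ZhangDong} R.~Zhang and F.~Dong, \emph{Properties of chromatic polynomials of hypergraphs not held for chromatic polynomials of graphs}, European J. Combin. \textbf{64} (2017), 138--151.

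\end{thebibliography}

\end{document}
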